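\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Kadets' covering theorem without inscribed balls]%
{Kadets' covering theorem without inscribed balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
V.~Kadets proved that if a convex body in a Hilbert space is covered by a
sequence of convex bodies, then its inradius is at most the sum of their
inradii. We give a short proof, valid in any dimension and for infinite
coverings. It uses no largest inscribed balls, no contact points and no
compactness. Its only geometric tool is the separation of a point from a
closed convex set.
\end{abstract}

\maketitle

\section{Introduction}

A plank is the region between two parallel hyperplanes, and its width is the
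distance between them. T.~Bang \cite{bang} showed that planks covering a
Euclidean ball have total width at least the diameter of the ball, and
K.~Ball \cite{ball} carried this over to Banach spaces. V.~Kadets
\cite{kadets} extended it in another direction: in a Hilbert space the planks
may be replaced by arbitrary convex bodies, with the inradius in the role of
the half-width. The planar case is also due to D.~Ohmann \cite{ohmann} and to
A.~Bezdek \cite{bezdek}.

Kadets' proof has since been streamlined and generalized, for finite
coverings in $\mathbb R^d$, by A.~Balitskiy \cite{balitskiy} and by
G.~Ambrus \cite{ambrus}, whose argument is the shortest we know. All three
proofs have two stages. First one inscribes a largest ball in each covering
set and finds finitely many contact normals whose convex hull contains the
origin. Then one maximizes a quadratic function over the choices of one
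normal for each set. In infinite dimensions contact points need not exist, so
in \cite{kadets} the first stage is replaced by approximation with polytopes,
which takes five lemmas. Weak compactness then makes the covering finite.

The purpose of this note is to remove the first stage. We let the quadratic
function range over \emph{all} half-spaces that contain a covering set and
whose boundary meets the ball to be covered. The competitor needed to test
maximality then comes straight from the definition of the inradius: a ball of
larger radius, wherever it is centered, has a point outside the set. An
approximate maximum is enough, so the same computation serves for every
dimension and for countably many sets.

The quadratic function, and the idea of varying one summand at a time, are
Bang's; see \cite[Section 2.1]{bp} for the version for planks in a form close
to ours, and \cite{kadets,ambrus} for the version with contact normals.
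Lemma~\ref{almost} is a special case of I.~Ekeland's variational principle
\cite{ekeland}, and we prove it by the usual method of successive
near-maxima.

\section{The main result}

Throughout, $H\ne\{0\}$ is a real Hilbert space of any dimension and $B$ is
its closed unit ball. A complex space is treated as a real one, with the real
part of its inner product. The inradius $r(A)\in[0,\infty]$ of a set
$A\subset H$ is the supremum of the radii of the balls lying in $A$, and is
$0$ if there are none. The sets below may be unbounded, have no interior, or
be empty; in particular, finite coverings are included.

\begin{thm}[Kadets]\label{main}
Let $A$ and $A_n$, $n\in\N$, be closed convex subsets of $H$ with
$A\subset\bigcup_{n=1}^\infty A_n$. Then
$$
r(A)\le\sum_{n=1}^\infty r(A_n).
$$
\end{thm}

We need two small lemmas. The first supplies half-spaces, and the second
takes the place of a maximum. By a \emph{wall} of a set $C\subset H$ we mean
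a pair $(z,e)$ of vectors such that $\|e\|=1$ and
$$
\ip{a-z}{e}<0\qquad\text{for all } a\in C.
$$

\begin{lemma}\label{wall}
If $C\subset H$ is closed and convex, $y\in H$ and $t>r(C)$, then $C$ has a
wall $(z,e)$ with $\|z-y\|\le t$.
\end{lemma}

\begin{proof}
The ball $y+tB$ has a point $z\notin C$. Separate $z$ strictly from $C$ by a
hyperplane, and let $e$ be its unit normal pointing towards $z$.
\end{proof}

\begin{lemma}\label{almost}
Let $F$ be a bounded real function on a product $W=\prod_{n=1}^\infty W_n$ of
non-empty sets. Assume that $F(w^k)\to F(w)$ whenever each $w^k$ agrees with
$w$ in the first $k$ coordinates. Then for any numbers $\eps_n>0$ there is
$w\in W$ such that, for every $n$, changing the $n$-th coordinate of $w$
increases $F$ by at most $\eps_n$.
\end{lemma}

\begin{proof}
Start with any $w^0\in W$. For $n=1,2,\dots$ let $X_n$ be the set of elements
of $W$ that agree with $w^{n-1}$ in the first $n-1$ coordinates. Since
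$w^{n-1}\in X_n$, we can pick $w^n\in X_n$ with
$$
F(w^n)\ge F(w^{n-1})\qquad\text{and}\qquad F(w^n)\ge\sup_{X_n}F-\eps_n .
$$
The $n$-th coordinate does not change after step $n$, so some $w\in W$ agrees
with each $w^n$ in the first $n$ coordinates. Then
$F(w)=\lim_k F(w^k)\ge\sup_{X_n}F-\eps_n$ for every $n$. Changing the $n$-th
coordinate of $w$ gives an element of $X_n$, and the claim follows.
\end{proof}

For finitely many factors, and so for finite coverings, there is nothing to
prove here: any $w$ with $F(w)\ge\sup F-\min_n\eps_n$ will do.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose the inequality fails. After a translation and a dilation we have
$B\subset A$ and $\sum r(A_n)<1$. We shall find a point of $B$ that lies in
no $A_n$.

Choose numbers $r(A_n)<t_n<\rho_n$ with $\sum\rho_n=1$. Let $W_n$ be the set
of walls $(z,e)$ of $A_n$ with $z\in B$; it is non-empty by Lemma~\ref{wall}
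with $y=0$ and $t=t_n$. For $w=\bigl((z_n,e_n)\bigr)_{n=1}^\infty$ in
$\prod W_n$ put
$$
x(w)=\sum_{n=1}^\infty\rho_ne_n,\qquad
F(w)=\frac12\,\|x(w)\|^2-\sum_{n=1}^\infty\rho_n\ip{z_n}{e_n}.
$$
In both series the $n$-th term has norm at most $\rho_n$. Hence $x(w)\in B$,
and $F$ satisfies the hypotheses of Lemma~\ref{almost}. Take $w$ from that
lemma with $\eps_n=\rho_n(\rho_n-t_n)$, and write $x=x(w)$.

Fix $n$ and let $y=x-\rho_ne_n=\sum_{k\ne n}\rho_ke_k$. By Lemma~\ref{wall},
$A_n$ has a wall $(z,e)$ with $\|z-y\|\le t_n$. This wall belongs to $W_n$,
because $\|z\|\le(1-\rho_n)+t_n<1$. Substitute it for $(z_n,e_n)$. Then
$x=y+\rho_ne_n$ becomes $y+\rho_ne$, and since $\|e\|=\|e_n\|=1$, the
increment of $F$ is
$$
\rho_n\ip{y-z}{e}-\rho_n\ip{y-z_n}{e_n}.
$$
By the choice of $w$ this is at most $\rho_n(\rho_n-t_n)$. As
$\ip{y-z}{e}\ge-t_n$, we obtain $\ip{y-z_n}{e_n}\ge-\rho_n$, that is,
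$$
\ip{x-z_n}{e_n}\ge0 .
$$
But $(z_n,e_n)$ is a wall of $A_n$, so $x\notin A_n$. This holds for every
$n$, although $x\in B\subset A$, a contradiction.
\end{proof}

\end{document}
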